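# A short proof of the Cabada–Saavedra theorem on Green's functions of constant sign

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cabada and Saavedra determined, for a large class of two-point problems of order $n$, the exact interval of parameters $M$ for which $T+M$ is strongly inverse positive or negative. We prove their theorem in full from the mean value theorem, the Krein–Rutman theorem and the basic theory of linear ODEs. The proof uses no adjoint problem and no case distinction by parity.

## 1. The theorem

Let $n\ge2$ and $I=[a,b]$, and let $v_1,\dots,v_n\in C^n(I)$ be positive. Put
$$T_0u=u,\qquad T_ju=(T_{j-1}u/v_j)',\qquad T=v_1\cdots v_n\,T_n .$$
Then $T$ is a monic operator of order $n$ with continuous coefficients.

A *pair* $P=(S,E)$ consists of two subsets of $\{0,\dots,n-1\}$ with $|S|+|E|=n$. Set
$$X_P=\{u\in C^n(I):\ u^{(j)}(a)=0\ (j\in S),\ \ u^{(j)}(b)=0\ (j\in E)\},\qquad L_P=(-1)^{|E|}T .$$
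The pair is *admissible* if it satisfies the following conditions, called $(N_a)$ and $(T_d)$ in [3].

- **(N)** $|S\cap[0,h)|+|E\cap[0,h)|\ge h$ for $h=1,\dots,n-1$.
- **(T)** Every $u\in X_P$ satisfies $T_ju(a)=0$ for $j\in S$, and $T_ju(b)=0$ for $j\in E$.

Let $\Lambda_P$ be the least positive eigenvalue of $L_P$ on $X_P$, or $\infty$ if there is none. Call $P$ *proper* if $S$ and $E$ are nonempty. An improper pair describes an initial value problem, so it has $\Lambda_P=\infty$.

For proper $P$, let $\alpha$ and $\beta$ be the least nonnegative integers missing from $S$ and from $E$, respectively. The two *neighbours* of $P$ are
$$P'=(S\setminus\{\max S\},\ E\cup\{\beta\}),\qquad P''=(S\cup\{\alpha\},\ E\setminus\{\max E\}).$$
Note that $L_{P'}=L_{P''}=-L_P$. We write $u\gg0$ (relative to $P$) if
$$u>0\ \text{on }(a,b),\qquad u^{(\alpha)}(a)>0,\qquad (-1)^\beta u^{(\beta)}(b)>0 .$$

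An operator $A:X_P\to C(I)$ is *inverse positive* if $Au\ge0$ implies $u\ge0$. It is *strongly inverse positive* if it is invertible and $Au\gneq0$ implies $u\gg0$. It is *strongly inverse negative* if $-A$ is strongly inverse positive.

Invertibility is implicit in [3], where these strong properties are identified with properties of the Green's function. Requiring it only excludes the vacuous case in which no $u$ satisfies $Au\gneq0$.

**Theorem.** *Let $P$ be admissible and proper, and put $L=L_P$ and $\mu^*=\min(\Lambda_{P'},\Lambda_{P''})$. Then $\Lambda_P$ is finite, $\Lambda_{P'}$ is finite if and only if $|S|\ge2$, and $\Lambda_{P''}$ is finite if and only if $|E|\ge2$. For $\mu\in\mathbb R$ the following are equivalent.*

1. *$-\Lambda_P<\mu\le\mu^*$.*
2. *$L+\mu$ is invertible on $X_P$, and its Green's function satisfies $G_\mu(\cdot,s)\gg0$ for every $s\in(a,b)$.*
3. *$L+\mu$ is strongly inverse positive on $X_P$.*
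4. *$L+\mu$ is inverse positive on $X_P$.*

The equivalence (1)⇔(3) is the main theorem of Cabada and Saavedra [3, Theorem 7.1]. To recover their notation, take $T=T_n[\bar M]$, $k=|S|$ and $\theta=(-1)^{n-k}$. Then
$$T_n[M]=\theta(L+\mu),\qquad \mu=\theta(M-\bar M),$$
$$\lambda_1=\theta\Lambda_P,\qquad \lambda_2'=-\theta\Lambda_{P'},\qquad \lambda_2''=-\theta\Lambda_{P''},\qquad \lambda_2=-\theta\mu^* .$$
For $n-k$ even, $T_n[M]$ is therefore strongly inverse positive exactly when $M\in(\bar M-\lambda_1,\bar M-\lambda_2]$. For $n-k$ odd, it is strongly inverse negative exactly when $M\in[\bar M-\lambda_2,\bar M-\lambda_1)$. The value $\lambda_2'$ drops out if $k=1$, and $\lambda_2''$ drops out if $k=n-1$. If $n=2$, both drop out and the interval is $(-\infty,\bar M-\lambda_1)$. This covers all six cases of their statement.

### Previous work

Fourth-order cases go back to Schröder [11] and Ulm [12]. Elias [7] studied Green's functions of two-term operators beyond the disconjugate range. Cabada and Saavedra proved the characterization for conjugate $(k,n-k)$ conditions [1], for the simply supported beam [2], and then in general [3]. Derivatives of the Green's function are treated in [4].

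Labovskiy [9] obtained the same interval for $u^{(n)}$ perturbed by a positive functional operator, under conjugate conditions. That statement does not include general $T$ or index sets with gaps.

The only proof I know in the present generality is that of [3]. It examines the Green's function along all four sides of the square $I\times I$. This requires the adjoint boundary conditions, a factorization of the adjoint, identities for the Green's matrix, and oscillation analyses of four families of auxiliary solutions.

### What is new

The contribution is the proof. We fix the source point $s$ and follow the single function $u=G_\mu(\cdot,s)$ as $\mu$ increases. If $u\ge0$ acquires an extra zero at an endpoint, it satisfies the boundary conditions of a neighbour of $P$. For $0\le\mu\le\mu^*$, the maximum principle for that neighbour has the opposite sign and gives $u\le0$, a contradiction. This observation (Lemma 4) replaces the analysis of the four sides, and it also covers the endpoint $\mu=\mu^*$.

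The other ingredients are known. Counting sign changes through a factorized operator goes back to Pólya [10]; see also [7, 8]. Lemma 3(d) is the usual sweeping argument with a principal eigenfunction. Continuation in the parameter, the exclusion of interior double zeros, and the limit function $w$ of Section 5 all occur in [3]. No result of [1–4, 7–12] is used below.

## 2. Preliminaries

**Reflection.** The substitution $t\mapsto a+b-t$ turns $L_{(S,E)}$ into the operator $L_{(E,S)}$ built from the reflected $v_j$. It preserves admissibility and interchanges the two neighbours. It therefore suffices to treat one endpoint.

**Lemma 1.** *The neighbours of an admissible proper pair are admissible.*

*Proof.* Consider (N) for $P'$. If $h\le\beta$, then $E$ alone has $h$ elements below $h$. If $h>\beta$, the count gains $\beta$ and loses at most $\max S$.

Next, $T_ju$ is a linear combination of $u,\dots,u^{(j)}$, and the endpoint values of $u,\dots,u^{(n-1)}$ can be prescribed freely. So (T) at $a$ says exactly that, for each $j\in S$, the functional $T_ju(a)$ involves only the $u^{(i)}(a)$ with $i\in S$ and $i\le j$. This property survives removing the largest index or adding the least missing one. The same holds at $b$. ∎

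**Point loads.** Fix $s\in(a,b)$. Let $Y_P\supset X_P$ consist of the functions $u\in C^{n-2}(I)$ that are $C^n$ on $[a,s]$ and on $[s,b]$ and satisfy the boundary conditions of $P$. Condition (T) involves only endpoint derivatives, so it extends to $Y_P$.

For $u\in Y_P$ we have $Tu=f+c\,\delta_s$, where $f$ is piecewise continuous and $c=u^{(n-1)}(s+)-u^{(n-1)}(s-)$. The *sign of $f+c\,\delta_s$ at $t$* means the sign of $f(t)$ if $t\ne s$, and the sign of $c$ if $t=s$. We write $f+c\,\delta_s\gneq0$ if $f\ge0$, $c\ge0$, and they are not both zero.

For proper $P$, put $\omega(t)=(t-a)^\alpha(b-t)^\beta$. By Taylor's formula, $u/\omega$ extends continuously to $I$ for $u\in Y_P$, and $u\mapsto u/\omega$ is bounded from the piecewise $C^n$ norm to $C(I)$. The endpoint values of $u/\omega$ are positive multiples of $u^{(\alpha)}(a)$ and $(-1)^\beta u^{(\beta)}(b)$. Hence
$$u\gg0\iff \min_I\,(u/\omega)>0 .$$

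**Quoted facts.** Besides the basic theory of linear initial value problems, we use two textbook results.

- *Green's function* [5, Ch. 7]. If $L_P+\mu$ is injective on $X_P$, it has a bounded inverse $f\mapsto\int_a^bG_\mu(\cdot,s)f(s)\,ds$ from $C(I)$ to $X_P$. The kernel is continuous, and the integral may be differentiated $n-1$ times under the integral sign. The function $G_\mu(\cdot,s)$ is the solution in $Y_P$ of $(L_P+\mu)u=\delta_s$.
- *Krein–Rutman theorem* [6, Theorem 19.3]. Let $K$ be a closed cone with nonempty interior in a real Banach space. If a compact linear operator maps $K\setminus\{0\}$ into the interior of $K$, then its spectral radius is positive and is an eigenvalue with an eigenvector in $K$.

## 3. Counting signs

**Lemma 2.** *Let $P$ be admissible, possibly improper. Let $u\in Y_P$ and $a<t_1<\dots<t_r<b$, with $r\ge1$.*

*(a) If the values $u(t_i)$ are nonzero and alternate in sign, then $L_Pu$ takes the same sequence of signs at some $r$ increasing points of $(a,b)$.*

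*(b) If $r=3$ and the values have signs $+,0,+$, then $L_Pu$ takes the signs $+,-,+$ at three increasing points of $(a,b)$.*

*Proof.* (a) Put
$$r_j=r+|S\cap[0,j)|+|E\cap[0,j)|-j .$$
Then $r_0=r_n=r$, and $r_j\ge r$ by (N). We show by induction that $T_ju$ takes alternating nonzero signs at $r_j$ increasing points of $(a,b)$, the last sign being
$$(-1)^{|E\cap[0,j)|}\operatorname{sgn}u(t_r).$$
For $0<j<n$ the points will differ from $s$. The case $j=0$ is the hypothesis, and the case $j=n$ is the conclusion.

Given the points for some $j<n$, adjoin $a$ if $j\in S$, and adjoin $b$ if $j\in E$. By (T), the function $F=T_ju/v_{j+1}$ vanishes at the adjoined points. Its increments between consecutive points are therefore nonzero and alternate in sign. There are $r_{j+1}\ge1$ of them. The last increment has the previous last sign if $j\notin E$, and the opposite sign if $j\in E$.

By the mean value theorem, applied on each side of $s$ if necessary, $F'=T_{j+1}u$ takes the sign of each increment somewhere inside the corresponding interval. For $j\le n-2$ the function $F$ is continuous, so this point can be chosen different from $s$. For $j=n-1$ the sign may instead come from the jump of $F$ at $s$, which our convention allows. This completes the induction.

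(b) At the first step, the increments have the same signs as they would for $+,-,+$. The rest of the argument is unchanged. ∎

**Lemma 3.** *Let $P$ be admissible and proper, and write $L=L_P$ and $\Lambda=\Lambda_P$.*

*(a) $L+\mu$ is invertible on $X_P$ for every $\mu\ge0$.*

*(b) If $u\in Y_P$ and $Lu\gneq0$, then $u\gg0$.*

*(c) $\Lambda$ is finite and has an eigenfunction $\varphi\gg0$.*

*(d) If $0\le\lambda\le\Lambda$, $u\in Y_P$ and $(L-\lambda)u\gneq0$, then $u\gg0$.*

*Proof.* (a) Suppose $0\ne u\in X_P$ and $Lu=-\mu u$. As a nontrivial solution of a linear ODE, $u$ has finitely many zeros in $I$. So there is a longest sequence of points in $(a,b)$ at which $u$ alternates in sign. Every longest sequence ends with the sign that $u$ has just to the left of $b$, since otherwise it could be extended.

By Lemma 2(a), $-\mu u$ takes the same sequence of signs. This is impossible if $\mu=0$. If $\mu>0$, it gives a longest sequence for $u$ with the opposite last sign, which is also impossible.

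(b) Lemma 2(a) with $r=1$ gives $u\ge0$. If $u^{(\beta)}(b)=0$, then $-u\in Y_{P'}$ and $L_{P'}(-u)=Lu\ge0$. The same lemma, applied to $P'$, gives $-u\ge0$. Thus $u=0$, contradicting $Lu\gneq0$.

So $u/\omega$ is positive at $b$, and by reflection also at $a$. An interior zero of $u$ would now give the signs $+,0,+$, and $Lu$ would be negative somewhere by Lemma 2(b).

(c) Give $X_P$ the $C^n$ norm and the cone $K=\{u\ge0\}$. Every $u\gg0$ is interior to $K$, because $u\mapsto u/\omega$ is bounded. The operator $L^{-1}:X_P\to X_P$ is compact, because $X_P$ embeds compactly in $C(I)$. By (b), the Krein–Rutman theorem applies. The reciprocal of the spectral radius is then $\Lambda$, and its eigenfunction $\varphi\in K$ satisfies $\varphi\gg0$ by (b).

(d) Since $u/\varphi$ extends continuously to $I$, there is a least $\tau\ge0$ with $z=u+\tau\varphi\ge0$. Then
$$Lz=(L-\lambda)u+\lambda z+(\Lambda-\lambda)\tau\varphi\gneq0 ,$$
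so $z\gg0$ by (b). If $\tau$ were positive, it could therefore be decreased. Hence $\tau=0$ and $u=z\gg0$. ∎

## 4. The key step

From now on $P$, $L$ and $\mu^*$ are as in the Theorem.

**Lemma 4.** *Let $0\le\mu\le\mu^*$, $s\in(a,b)$ and $u=G_\mu(\cdot,s)$. If $u\ge0$, then $u\gg0$.*

*Proof.* Suppose $u^{(\beta)}(b)=0$. Then $-u\in Y_{P'}$, and
$$(L_{P'}-\mu)(-u)=(L+\mu)u=\delta_s .$$
If $P'$ is proper, Lemma 3(d) applies to it, since $0\le\mu\le\Lambda_{P'}$. It gives $u<0$ on $(a,b)$, a contradiction.

If $P'$ is improper, then $|E|=n-1$ and $u,\dots,u^{(n-1)}$ all vanish at $b$. So $u=0$ on $[s,b]$, and the jump condition gives $u^{(n-1)}(s-)=(-1)^n$. Hence $u(t)\sim-(s-t)^{n-1}/(n-1)!$ as $t\uparrow s$, again contradicting $u\ge0$.

Thus $u/\omega$ is positive at $b$, and by reflection also at $a$. If $u$ had an interior zero, Lemma 2(b) would make $Lu$ positive at two distinct points. But $Lu=\delta_s-\mu u$ is positive only at $s$. ∎

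## 5. Proof of the Theorem

The finiteness assertions follow from Lemmas 1 and 3(c), because $P'$ is proper exactly when $|S|\ge2$, and $P''$ exactly when $|E|\ge2$.

**(1)⇒(2).** If $-\Lambda_P<\mu\le0$, then $L+\mu$ is invertible by Lemma 3(a) and the definition of $\Lambda_P$. Lemma 3(d) with $\lambda=-\mu$ gives $G_\mu(\cdot,s)\gg0$.

For $\mu\ge0$, the Green's function exists by Lemma 3(a). Fix $s$ and put
$$m(\mu)=\min_I\,\big(G_\mu(\cdot,s)/\omega\big).$$
The function $G_\mu(\cdot,s)$ is obtained from solutions of initial value problems by solving a nonsingular linear system. It therefore depends continuously on $\mu$ in the piecewise $C^n$ norm, so $m$ is continuous.

We have just shown that $m(0)>0$. By Lemma 4, $m(\mu)\ne0$ for $0\le\mu\le\mu^*$. Hence $m$ is positive on this whole interval.

**(2)⇒(3).** Let $f\gneq0$ and $u=\int_a^bG_\mu(\cdot,s)f(s)\,ds$. Since $\alpha,\beta\le n-1$, we may integrate the three inequalities defining $G_\mu(\cdot,s)\gg0$ against $f$. This gives $u\gg0$.

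**(3)⇒(4).** If $(L+\mu)u\gneq0$, then $u\gg0$. If $(L+\mu)u=0$, then $u=0$.

**(4)⇒(1).** If $\mu\le-\Lambda_P$, then $(L+\mu)(-\varphi)=-(\Lambda_P+\mu)\varphi\ge0$, which contradicts (4).

Suppose instead that $\mu>\mu^*$. By reflection we may assume $\mu^*=\Lambda_{P'}$. By (4) and continuity, $G_\mu\ge0$. Put $\sigma=\max S$. We first let $s\downarrow a$ to construct a solution $w\ge0$ of $(L+\mu)w=0$ that satisfies every boundary condition of $P$ except that $w^{(\sigma)}(a)\ne0$.

For $d\in\mathbb R^S$, let $W_d$ solve
$$(L+\mu)W=0,\qquad W^{(j)}(a)=d_j\ \ (j\in S),\qquad W^{(j)}(b)=0\ \ (j\in E).$$
By Lemma 3(a), $W_d$ exists, is unique, and depends linearly on $d$. Let $y_s$ solve
$$(L+\mu)y=0,\qquad y(s)=\dots=y^{(n-2)}(s)=0,\qquad y^{(n-1)}(s)=(-1)^{|E|}.$$
Adding $y_s$ on $[a,s)$ cancels the jump in the $(n-1)$-st derivative of $G_\mu(\cdot,s)$. Therefore
$$G_\mu(\cdot,s)+\mathbf 1_{[a,s)}\,y_s=W_{d(s)},\qquad\text{where } d_j(s)=y_s^{(j)}(a).$$
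Since $y_s^{(n)}$ is bounded uniformly in $s$, Taylor's formula gives
$$d_j(s)=(-1)^{|E|}\frac{(a-s)^{n-1-j}}{(n-1-j)!}+O\big((s-a)^{n-j}\big).$$
So $d(s)/(s-a)^{n-1-\sigma}$ tends, as $s\downarrow a$, to a vector $d$ with $d_\sigma\ne0$ and all other entries zero. The function $w=W_d$ has the required properties, because
$$w(t)=\lim_{s\downarrow a}\frac{G_\mu(t,s)}{(s-a)^{n-1-\sigma}}\ge0\qquad(a<t\le b).$$

Now let $\psi\in X_{P'}$ be an eigenfunction for $\Lambda_{P'}$, so that $(L+\mu^*)\psi=0$. We have $\psi^{(\sigma)}(a)\ne0$, since otherwise $\psi\in X_P$, contrary to Lemma 3(a). Scale $\psi$ so that $\psi^{(\sigma)}(a)=w^{(\sigma)}(a)$. Then
$$\psi-w\in X_P,\qquad (L+\mu^*)(\psi-w)=(\mu-\mu^*)\,w\gneq0 .$$
The implication (1)⇒(3), applied at $\mu^*$, gives $\psi-w\gg0$. Hence $\psi\ge\psi-w\ge\varepsilon\omega$ for some $\varepsilon>0$. But $\psi\in X_{P'}$ satisfies $\psi(b)=\dots=\psi^{(\beta)}(b)=0$, so $\psi/\omega\to0$ at $b$. This contradiction completes the proof. ∎
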